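\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Hd}{\mathrm{H}_\delta}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\tT}{\widetilde\Theta}
\newcommand{\tW}{\widetilde W}
\newcommand{\tD}{\widetilde D}

\title[Sum-product for Ahlfors-regular sets]{A short proof of the sum-product theorem for Ahlfors-regular sets}
\author{Claude}
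\date{Autonomous unpublished manuscript}
\subjclass[2010]{05B99, 28A78, 28A80}
\keywords{Discretised sum-product, Shannon entropy, Ahlfors-regular sets, Cauchy transform}

\begin{document}

\begin{abstract}
We give a self-contained proof of O'Regan's entropy sum-product theorem for Ahlfors-regular measures. Orponen's projection theorem is replaced by a short argument with conditional expectations and the Cauchy transform. No additive combinatorics is used.
\end{abstract}

\maketitle

\section{Introduction}

A set of numbers is expected to grow either when it is added to itself or when it is multiplied by itself. Erd\H{o}s and Szemer\'edi \cite{ES} proved the first power gain for finite sets of integers. For finite $A\subset\R$, Elekes \cite{El} derived $|A+A||AA|\gtrsim|A|^{5/2}$ from incidence geometry, and Solymosi \cite{So} showed that $|A+A|+|AA|\geq|A|^{4/3-o(1)}$.

For fractal sets, cardinality is replaced by $N_\delta(\cdot)$, the least number of closed balls of radius $\delta$ in a cover. This form of the problem was posed by Katz and Tao \cite{KT}, and Bourgain \cite{Bo} established a power gain. This note concerns the following class of measures, for which sharp inequalities are known.

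\begin{definition}
Let $C,s>0$. A Borel probability measure $\mu$ on $\R$ is \emph{$(s,C)$-regular} if
\[
\mu(B(x,r))\leq Cr^s
\qquad\text{and}\qquad
N_r(\spt\mu\cap B(x,R))\leq C(R/r)^s
\]
for all $x\in\R$ and $0<r\leq R<\infty$.
\end{definition}

Write $\Hd$ for Shannon entropy with respect to the grid of side $\delta$. Our purpose is to reprove the main theorem of \cite{OR}. (It is stated there with an extra term $-O_C(1)$, which can be absorbed into $\eta$.)

\begin{theorem}[O'Regan]\label{thm.main}
For $0<s\leq1/2$ and $C,\eta>0$ there is $\delta_0=\delta_0(C,s,\eta)>0$ with the following property. If $X,Y$ are independent samples from an $(s,C)$-regular measure supported in $[1,2]$, then
\[
\Hd(X+Y)+2\Hd(XY)>(4s-\eta)\log(1/\delta),\qquad 0<\delta<\delta_0.
\]
\end{theorem}

The proof in \cite{OR} rests on Orponen's projection theorem \cite{Or}, which in turn is proved by a multiscale iteration built on Shmerkin's inverse theorem \cite{Sh}. Recently Orponen and Shmerkin \cite{OS} obtained the stronger covering estimate $N_\delta(A+A)N_\delta(AA)\geq\delta^{-3s+\eta}$ for Ahlfors $s$-regular $A\subset[1,2]$ with $s\leq1/2$; see \cite{CSWZ} for extensions. They apply Elekes's argument to a sharp Furstenberg estimate, whose proof uses the Balog--Szemer\'edi--Gowers theorem, the Pl\"unnecke--Ruzsa inequalities and an inverse theorem.

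The proof below needs only textbook facts about entropy, weak convergence and harmonic functions. At no extra cost it gives an entropy form of the Orponen--Shmerkin bound, for every $s$.

\begin{theorem}\label{thm.joint}
For $0<s<1$ and $C,\eta>0$ there is $\delta_0=\delta_0(C,s,\eta)>0$ with the following property. If $X,Y,Z$ are independent samples from an $(s,C)$-regular measure supported in $[1,2]$, then
\[
\Hd(X+Y,\,YZ)\geq\big(s+\min\{2s,1\}-\eta\big)\log(1/\delta),\qquad 0<\delta<\delta_0.
\]
\end{theorem}

Theorem \ref{thm.main} follows in a few lines. So does its analogue for $s>1/2$, with $1+2s$ in place of $4s$, which was anticipated in \cite{OR}. Since $\Hd\leq\log N_\delta+O(1)$, the covering estimates of \cite{OR} follow as well.

\subsection{Proof sketch}
Suppose that $s<1/2$. We show that the pair $(X+Y,YZ)$ retains almost all of the information in $(X,Y,Z)$, working one scale at a time. If $(X,Z)$ is already known to lie in a small square with corner $(x,z)$, then the pair reveals
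\[
YZ-z(X+Y)+xz=-z(X-x)+Y(Z-z).
\]
This has the form $W=U+\Theta V$, where $(U,V)$ lies in a set of dimension less than $1$, and $\Theta=Y$ is regular and independent of $(U,V)$. We need to recover $V$ from $(\Theta,W)$.

The error $D=V-\Ex[V\mid\Theta,W]$ is orthogonal to functions of $W$. Moving $\Theta$ by a small amount $\tau$ hardly changes $D$, so $D$ is also nearly orthogonal to functions of $W+\tau D$. On subtracting, we find that $\Ex[D^2g'(W)]$ is negligible for test functions $g$ at a scale slightly coarser than $\tau$. Regularity supplies such a $\tau$ at every scale. But a set of dimension less than $1$ admits test functions whose derivatives, averaged over scales, are positive at all of its points. Hence $D=0$.

Several ingredients have precedents. The pair $(X+Y,YZ)$ is Elekes's configuration, as in \cite{OS}. Working scale by scale is the local entropy averages method of Hochman and Shmerkin \cite{HS}. The principle that nontrivial fibres in nearby directions force a projection to have full dimension underlies the work of Hochman \cite{Ho}, Orponen \cite{Or} and Wu \cite{Wu}, where it is implemented by inverse theorems. Almost sure injectivity of projections in Lebesgue-typical directions was proved by Bara\'nski, Gutman and \'Spiewak \cite{BGS}. The logarithm of a Cauchy transform is a classical tool. The contribution of this note is the orthogonality argument of Proposition \ref{prop.recover}, which makes inverse theorems unnecessary here.

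\begin{remark}
One step uses compactness, so we obtain no explicit value of $\delta_0$. We do not reprove the projection theorems of \cite{Or,OS,CSWZ}, which say considerably more than Theorem \ref{thm.main} requires.
\end{remark}

\section{Preliminaries}

Logarithms are natural; the theorems do not depend on the base. We write $a\lesssim b$ if $a$ is at most an absolute constant times $b$. We may and do assume that $C\geq1$.

\subsection{Entropy}
Let $\D_r$ be the partition of $\R^d$ into the cubes $r(m+[0,1)^d)$, $m\in\Z^d$. For a bounded random vector $R$, $\Hd(R)$ is the Shannon entropy of the cube of $\D_\delta$ containing $R$. Besides the chain rule and the fact that conditioning reduces entropy, we use three facts about random variables with finitely many values.
\begin{enumerate}
\item[(E1)] If each value of $R'$ leaves at most $N$ possibilities for $R$, then $\HH(R\mid R')\leq\log N$.
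\item[(E2)] If each value of $R$ has probability at most $p$, then $\HH(R)\geq\log(1/p)$.
\item[(E3)] If $R,R'$ are integer-valued, then $\HH(R\mid R')\leq\log3+\Ex|R-R'|$.
\end{enumerate}
For (E3), note that $\HH(R\mid R')\leq\HH(R-R')$, and apply Gibbs' inequality with the distribution $2^{-|m|}/3$ on $\Z$.

\subsection{Test functions}

\begin{lemma}\label{lem.test}
Let $a_1,\dots,a_N\in\R$. For $w\in\R$ and $\rho>0$ put
\[
g_\rho(w)=\arg F(w+i\rho),\qquad\text{where }F(\zeta)=\sum_{m=1}^N\frac1{a_m-\zeta}.
\]
Then $|g_\rho^{(j)}|\lesssim\rho^{-j}$ for $j=0,1,2$. If $0<\delta<1$ and $|w-a_m|\leq3\delta$ for some $m$, then
\[
\int_\delta^1g_\rho'(w)\,d\rho\geq\log\frac1{10N\delta}.
\]
\end{lemma}

\begin{proof}
We have $\operatorname{Im}F(w+i\rho)=\sum_m\rho/((a_m-w)^2+\rho^2)>0$. Thus $\log F$ is holomorphic in the upper half-plane, and $\arg F$ is harmonic with values in $(0,\pi)$. The derivative bounds are the interior estimates for harmonic functions in the disc $B(w+i\rho,\rho/2)$. By the Cauchy--Riemann equations, $g_\rho'(w)=-\partial_\rho\log|F(w+i\rho)|$, so the integral equals
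\[
\log|F(w+i\delta)|-\log|F(w+i)|.
\]
Finally, $|F(w+i\delta)|\geq\operatorname{Im}F(w+i\delta)\geq1/(10\delta)$ and $|F(w+i)|\leq N$.
\end{proof}

\section{Proof of Theorem \ref{thm.main}}

\subsection{Recovering a point from one projection}
Fix $C\geq1$, $s>0$ and $0<t<1$. In this subsection, $\Theta\in[1,2]$ and $P=(U,V)\in[-2,2]\times[0,1]$ are independent random variables with laws $\nu$ and $\lambda$, and
\[
W=U+\Theta V.
\]
We consider the hypotheses
\begin{gather}
\nu(B(x,r))\leq Cr^s\ \text{ for all }x\in\R,\qquad N_r(\spt\nu)\leq Cr^{-s},\label{eq.nu}\\
N_r(\spt\lambda)\leq Cr^{-t}.\label{eq.lambda}
\end{gather}

\begin{proposition}\label{prop.recover}
If \eqref{eq.nu} and \eqref{eq.lambda} hold for all $0<r\leq1$, then there is a Borel function $h$ such that $V=h(\Theta,W)$ almost surely.
\end{proposition}

\begin{proof}
Choose a Borel function $h\colon\R^2\to[0,1]$ with $h(\Theta,W)=\Ex[V\mid\Theta,W]$. Put $D=V-h(\Theta,W)$, so that $|D|\leq1$. We must show that $D=0$ almost surely. For $0<\rho\leq1$ let
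\[
\omega(\rho)=\sup_g\big|\Ex[D^2\rho\,\partial_wg(\Theta,W)]\big|\leq1,
\]
where $g(\theta,w)$ ranges over the Borel functions which are $C^2$ in $w$ and satisfy $|\partial_w^jg|\leq\rho^{-j}$ for $j=0,1,2$.

\smallskip
\emph{Step 1: $\omega(\rho)\to0$ as $\rho\to0$.}
Fix $0<\epsilon<1$. Independently of $P$, draw $\tT$ from $\nu$ conditioned on the interval of $\D_{\epsilon\rho}$ that contains $\Theta$. The pair $(\Theta,\tT)$ is then exchangeable and independent of $P$. Set
\[
\tau=\tT-\Theta,\qquad\tW=U+\tT V=W+\tau V,\qquad\tD=V-h(\tT,\tW).
\]
We record three properties of these variables.

First, $|\tau|\leq\epsilon\rho$, and $|\tau|$ is rarely much smaller. Indeed, by \eqref{eq.nu} at most $3C(\epsilon\rho)^{-s}$ intervals $I\in\D_{\epsilon\rho}$ have positive measure. Summing over these,
\begin{equation}\label{eq.tau}
\pr(|\tau|<\epsilon^2\rho)\leq\sum_I\frac1{\nu(I)}\int_I\nu(B(\theta,\epsilon^2\rho))\,d\nu(\theta)\leq3C^2\epsilon^s.
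\end{equation}

Second, $\Ex|D-\tD|\to0$ as $\rho\to0$. Indeed, $(\Theta,W)$ and $(\tT,\tW)$ have the same law and are at distance at most $2\rho$. So for every Lipschitz function $f$,
\[
\Ex|D-\tD|\leq2\,\Ex|(h-f)(\Theta,W)|+2\rho\operatorname{Lip}(f),
\]
and Lipschitz functions are dense in $L^1$ of the law of $(\Theta,W)$.

Third, $\Ex[D\mid\Theta,\tT,W]=0$, because $\tT$ is independent of $P$ given $\Theta$. By symmetry, $\Ex[\tD\mid\Theta,\tT,\tW]=0$.

Now take $g$ as in the definition of $\omega(\rho)$, and write $G=g(\Theta,\cdot)$. Let $\chi=\rho/\tau$ if $|\tau|\geq\epsilon^2\rho$, and $\chi=0$ otherwise. Observe that
\[
W+\tau\tD=\tW-\tau h(\tT,\tW)
\]
is a function of $(\Theta,\tT,\tW)$. The third property therefore gives
\begin{equation}\label{eq.orth}
\Ex\big[\chi\,\tD\,G(W+\tau\tD)\big]=0=\Ex\big[\chi\,D\,G(W)\big].
\end{equation}
On the other hand, Taylor's theorem and the bound $|\tau|\leq\rho$ give, with absolute implicit constants,
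\begin{align*}
\tD\,G(W+\tau\tD)&=\tD\,G(W)+\tau\tD^2G'(W)+O(\tau^2/\rho^2)\\
&=D\,G(W)+\tau D^2G'(W)+O\big(\tau^2/\rho^2+|D-\tD|\big).
\end{align*}
Multiply by $\chi$, take expectations and use \eqref{eq.orth}. We have $|\chi|\leq\epsilon^{-2}$ and $|\chi|\tau^2/\rho^2\leq\epsilon$, while $\chi\tau=\rho$ outside the event in \eqref{eq.tau}. Hence
\[
\big|\Ex[D^2\rho\,G'(W)]\big|\lesssim C^2\epsilon^s+\epsilon+\epsilon^{-2}\,\Ex|D-\tD|.
\]
The right-hand side does not depend on $g$. Letting $\rho\to0$ and then $\epsilon\to0$ completes Step 1.

\smallskip
\emph{Step 2: $D=0$.}
Let $0<\delta<1$, and cover $\spt\lambda$ by $N\leq C\delta^{-t}$ balls of radius $\delta$, with centres $(u_m,v_m)$. Let $g_\rho(\theta,\cdot)$ be the function of Lemma \ref{lem.test} for the points $a_m=u_m+\theta v_m$. It is smooth in all of its variables. Almost surely $W$ is within $3\delta$ of some $u_m+\Theta v_m$, and so
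\[
(1-t)\log(1/\delta)-\log(10C)\leq\int_\delta^1\partial_wg_\rho(\Theta,W)\,d\rho.
\]
Multiplying by $D^2$ and taking expectations,
\[
\big((1-t)\log(1/\delta)-\log(10C)\big)\,\Ex D^2\leq\int_\delta^1\Ex[D^2\partial_wg_\rho(\Theta,W)]\,d\rho.
\]
The last integrand is $\lesssim\omega(\rho)/\rho$, uniformly in $\delta$. By Step 1 the integral is $o(\log(1/\delta))$ as $\delta\to0$. Since $t<1$, it follows that $\Ex D^2=0$.
\end{proof}

Compactness turns this into a uniform statement.

\begin{corollary}\label{cor.uniform}
For every $\epsilon>0$ there is an integer $L=L(C,s,t,\epsilon)\geq1$ with the following property. If \eqref{eq.nu} and \eqref{eq.lambda} hold for all $1/L\leq r\leq1$, then some $L$-Lipschitz function $f\colon\R^2\to\R$ satisfies
\[
\Ex|V-f(\Theta,W)|<\epsilon.
\]
\end{corollary}

\begin{proof}
Otherwise there is a counterexample $(\nu_L,\lambda_L)$ for every $L$. Along a subsequence, $\nu_L\to\nu$ and $\lambda_L\to\lambda$ weakly. The limits satisfy \eqref{eq.nu} and \eqref{eq.lambda} for each $0<r\leq1$. For the mass bound, apply the portmanteau theorem to slightly larger open balls. For the covering bounds, pass to a further subsequence along which the centres of the covering $r$-balls converge.

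By Proposition \ref{prop.recover} and the density of Lipschitz functions in $L^1$, some Lipschitz $f$ satisfies
\[
\iint|v-f(\theta,u+\theta v)|\,d\nu(\theta)\,d\lambda(u,v)<\epsilon.
\]
The integrand is continuous on a compact domain, so the same inequality holds for $(\nu_L,\lambda_L)$ when $L$ is large and in the subsequence. This is a contradiction once $L\geq\operatorname{Lip}(f)$.
\end{proof}

\subsection{Proof of Theorems \ref{thm.joint} and \ref{thm.main}}

\begin{proof}[Proof of Theorem \ref{thm.joint}]
Let $\mu$ be the common law of $X,Y,Z$, and let $A=\spt\mu$. Fix a large even integer $M$, to be chosen at the end. In this proof the constants in $O(\cdot)$ depend only on $C$; in particular they do not depend on $M$. Write $R_j$ for the cube of $\D_{M^{-j}}$ containing a random vector $R$. Put
\[
T=(X,Y,Z),\qquad\Phi=(X+Y,YZ),
\]
and, for $\delta\leq1/M$, define $n\geq1$ by $M^{-n-1}<\delta\leq M^{-n}$.

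We first lower the dimension of $(X,Z)$ below $1$ by revealing a little information. By regularity, each square of $\D_{M^{-j}}$ has $O(M^{2s})$ children in $\D_{M^{-j-1}}$ that meet $A\times A$. Colour these so that no colour is used more than $M/2$ times among the children of any one square. A palette of $O(M^\gamma)$ colours suffices, where $\gamma=\max\{2s-1,0\}$. (If $s<1/2$ and $M$ is large, one colour is enough.) Let $S$ be the list of the colours of $(X,Z)_1,\dots,(X,Z)_n$. By (E1) and (E2),
\begin{equation}\label{eq.cost}
\HH(S)\leq n(\gamma\log M+O(1)),\qquad\HH(T_n)\geq3sn\log M-O(1).
\end{equation}

Define $t\in(0,1)$ by $M^t=M/2$. Let $L=L(\max\{C,2M\},s,t,1/M)$ be given by Corollary \ref{cor.uniform}, and let $k$ be the least integer with $M^k\geq LM$. We claim that
\begin{equation}\label{eq.claim}
\HH(T_{j+1}\mid T_j,S,\Phi_n)=O(1),\qquad k\leq j\leq n-k.
\end{equation}

To prove this, condition on the values of $S$ and $(X,Z)_j$. Both are functions of $(X,Z)$, so $Y$ still has law $\mu$ and is still independent of $(X,Z)$. Let $(x,z)\in[1,2]^2$ be the lower left corner of $(X,Z)_j$, and set
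\[
\Theta=Y,\qquad U=-M^jz(X-x),\qquad V=M^j(Z-z).
\]
Then $(U,V)\in[-2,0]\times[0,1]$, and
\begin{equation}\label{eq.W}
W=U+\Theta V=M^j\big(YZ-z(X+Y)+xz\big).
\end{equation}
For $0\leq i\leq k$, the colouring leaves at most $M^{ti}$ possibilities for $(X,Z)_{j+i}$. Each confines $(U,V)$ to two balls of radius $M^{-i}$. Thus the conditional law $\lambda$ of $(U,V)$ satisfies $N_r(\spt\lambda)\leq2Mr^{-t}$ for $M^{-k}\leq r\leq1$. Also $\nu=\mu$ satisfies \eqref{eq.nu}. Corollary \ref{cor.uniform} now provides an $L$-Lipschitz $f$ with
\[
\Ex|V-f(Y,W)|<1/M.
\]

The interval $Y_j$ determines $Y$ to within $M^{-j}\leq M^{-k}$. By \eqref{eq.W}, the square $\Phi_n$ determines $W$ to within $3M^{j-n}\leq3M^{-k}$. Inserting these approximations into $f$ gives a function $\widehat V$ of $(Y_j,\Phi_n)$ with
\[
\Ex|V-\widehat V|\leq1/M+4LM^{-k}\leq5/M.
\]
By (E3), $\HH(\lfloor MV\rfloor\mid\lfloor M\widehat V\rfloor)=O(1)$, and $\lfloor MV\rfloor$ determines $Z_{j+1}$. Averaging over the values of $S$ and $(X,Z)_j$, we get
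\[
\HH(Z_{j+1}\mid T_j,S,\Phi_n)=O(1).
\]
Finally, $Z_{j+1}$ and $\Phi_n$ determine $Y=(YZ)/Z$, and then $X=(X+Y)-Y$, to within $O(M^{-j-1})$. They therefore leave $O(1)$ possibilities for $T_{j+1}$, and \eqref{eq.claim} follows from (E1).

At most $2k$ of the indices $0\leq j<n$ are not covered by \eqref{eq.claim}, and for these we use $\HH(T_{j+1}\mid T_j)\leq3\log M$. Since $T_0$ is almost surely constant, the chain rule gives
\[
\HH(T_n\mid S,\Phi_n)\leq O(n)+6k\log M.
\]
Combining this with (E1) and \eqref{eq.cost},
\begin{align*}
\Hd(\Phi)&\geq\HH(\Phi_n)-\log4\\
&\geq\HH(T_n)-\HH(S)-\HH(T_n\mid S,\Phi_n)-\log4\\
&\geq n\big((3s-\gamma)\log M-O(1)\big)-6k\log M.
\end{align*}
Here $3s-\gamma=s+\min\{2s,1\}$. Choose $M=M(C,\eta)$ so that the last $O(1)$ is at most $\frac\eta2\log M$. Then $k$ depends only on $C,s,\eta$, and $n\log M$ is within $\log M$ of $\log(1/\delta)$. The theorem follows for all $\delta$ small enough in terms of $C,s,\eta$.
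\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Let $Z$ be a third independent sample. Since $YZ$ and $XY$ have the same law,
\[
\Hd(X+Y)+\Hd(XY)\geq\Hd(X+Y,YZ).
\]
Conditioning on $Y\geq1$ shows that $\pr(XY\in I)\leq C\delta^s$ for every $I\in\D_\delta$. Hence $\Hd(XY)\geq s\log(1/\delta)-\log C$ by (E2). Add these two inequalities and apply Theorem \ref{thm.joint} with $\eta/2$. For small $\delta$ we obtain
\begin{equation}\label{eq.final}
\Hd(X+Y)+2\Hd(XY)>\big(2s+\min\{2s,1\}-\eta\big)\log(1/\delta).
\end{equation}
This holds for all $0<s<1$, and for $s\leq1/2$ it is the required bound.
\end{proof}

\section{Sharpness of Theorems \ref{thm.main} and \ref{thm.joint}}

The example in \cite[Section 4]{OR}, where the observation of sharpness is credited to Zahl, serves for both theorems. Fix $0<s<1$ and $\eta>0$, let $N$ be a large integer, and put $c=N^{-1/s}$. Choose digits $d_i$ independently and uniformly from $\{0,\dots,N-1\}$. The law of $N^{-1}\sum_{i\geq0}d_ic^i$ is a strongly separated self-similar measure of dimension $s$, and hence is regular. Call its support $B\subset[0,1]$.

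The set $B+B$ is covered by $(2N)^j$ intervals of length $2c^j$. So if $N$ is large, then $N_\delta(B+B)\leq\delta^{-s-\eta}$ for all small $\delta$. The map $b\mapsto2^b$ carries the measure to a regular measure with support $A\subset[1,2]$, and $AA=2^{B+B}$. With constants independent of $\delta$,
\[
N_\delta(AA)=O(\delta^{-s-\eta}),\qquad N_\delta(A+A)=O(\delta^{-\min\{2s,1\}}).
\]
As $\Hd\leq\log N_\delta+O(1)$ and $\eta$ is arbitrary, the exponents in Theorem \ref{thm.main}, Theorem \ref{thm.joint} and \eqref{eq.final} cannot be increased.

\end{document}
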